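\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amssymb}

\def\A{{\mathbb A}}
\def\E{{\mathcal E}}
\def\FF{{\mathbb F}}
\def\OO{{\mathcal O}}
\def\PP{{\mathbb P}}
\def\Z{{\mathbb Z}}
\def\Fr{\mathop{\rm Fr}\nolimits}
\def\hn{\mathop{\rm HN}\nolimits}
\def\ord{\mathop{\rm ord}\nolimits}
\def\spec{\mathop{\rm Spec}\nolimits}
\let\ov\overline
\let\eps\varepsilon

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\def\stm{\refstepcounter{theorem}\paragraph{\thetheorem}}
\def\rem{\refstepcounter{theorem}\paragraph{Remark \thetheorem}}
\def\defin{\refstepcounter{theorem}\paragraph{Definition \thetheorem}}

\begin{document}

\centerline{\Large\bf Universality of strongly semistable loci for}

\centerline{\Large\bf families of principal bundles in characteristic $p$}

\bigskip
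\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Let $p$ be any prime, $\phi$ any polynomial self-map of an affine space
over $\ov{\FF}_p$, and $H$ any hypersurface in that space. We construct a
smooth projective curve, and a family of $SL_2$-bundles $E_z$ on it
parametrized by the affine space, such that $E_z$ is strongly semistable
if and only if the forward orbit of $z$ under $\phi$ never meets $H$.
The same holds for every connected reductive group other than a torus,
and on varieties of every dimension. Conversely, every strongly
semistable locus on a fixed curve is locally defined by an orbit
avoidance condition. It follows that for no prime and no such group does
the strong Harder-Narasimhan type define a stratification in general.
It also follows that deciding strong semistability of a rank two bundle
on a curve is at least as hard as Skolem's problem on linear recurrences.
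\end{abstract}

\centerline{2020 Math. Subj. Class. : 14D20, 14H60, 14G17, 37P55.}

\section{Introduction}

Let $p$ be a prime, let $k=\ov{\FF}_p$, and let $G$ be a connected
reductive group over $k$. Throughout, $K$ denotes an algebraically closed
extension field of $k$. A principal $G$-bundle $E$ on a polarized smooth
projective variety over $K$ is called {\bf strongly semistable} if all its
pullbacks $\Fr^{j*}E$ under powers of the absolute Frobenius are
semistable. In characteristic $p$ it is this notion, and not
semistability, that is preserved by extensions of structure group
(Ramanan and Ramanathan [R-R]). Langer [La 1], [La 2] proved that the
normalized Harder-Narasimhan types $p^{-j}\hn(\Fr^{j*}E)$ are constant for
large $j$. Their final value is the {\bf strong Harder-Narasimhan type}
of $E$.

Suppose now that $E$ varies in a family over a base $S$. In characteristic
zero, Gurjar and Nitsure [Gu-Ni 1] proved in all dimensions that the
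Harder-Narasimhan type stratifies $S$ by locally closed subschemes. In
[Gu-Ni 2] they studied the ordinary type in characteristic $p$. This paper
asks what takes the place of the stratification for the strong type.
The strongly semistable locus is a countable intersection of open sets,
and the question is which intersections occur. Our answer is that these
loci are as complicated as the orbits of arbitrary polynomial maps, even
for rank two bundles on a curve that does not vary.

Let $\phi:\A^N\to\A^N$ be a morphism over $k$, and let
$h\in k[z_1,\ldots,z_N]$. The {\bf hitting time} of $z\in\A^N(K)$ is
$$n(z)=\inf\{\,n\ge 0 \mid h(\phi^n(z))=0\,\}\in\Z_{\ge0}\cup\{\infty\}.$$
For a rank two bundle $V$ on a curve, we write $d_\infty(V)$ for the
difference of its two strong Harder-Narasimhan slopes (see
\ref{strong instability}). Our main theorem is as follows.

\begin{theorem}\label{main}
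Given $\phi$ and $h$, there exist a power $Q>1$ of $p$, a smooth connected
projective curve $C$ over $k$ which is defined over $\FF_Q$, a rank two
bundle $E$ with trivial determinant on $C\times\A^N$, and a constant
$c>0$, with the following properties for all $K$ and all $z\in\A^N(K)$.

(1) $E_z$ is strongly semistable if and only if $n(z)=\infty$.

(2) If $n(z)<\infty$, then
$$c\,Q^{-n(z)}<d_\infty(E_z)<3c\,Q^{-n(z)}.$$
The least $j$ for which $\Fr^{j*}E_z$ is unstable differs from
$n(z)\log_pQ$ by an amount that is bounded independently of $z$.

(3) Let $F_Q:C\to C$ be the $k$-linear Frobenius of degree $Q$.
If $p$ is odd, then over $C\times\{h\ne0\}$ the bundles
$(F_Q\times{\rm id})^*E$ and $({\rm id}\times\phi)^*E$ are isomorphic up to
twisting by a line bundle on $C$. If $p=2$, this holds with $\phi$ replaced
by its composite with a power of the coordinatewise Frobenius of $\A^N$.
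\end{theorem}

Coefficients can be treated as extra coordinates which $\phi$ leaves
fixed. So (1) and (2) cover polynomial maps over any field of
characteristic $p$. For principal bundles in higher dimensions we obtain
the following.

\begin{theorem}\label{all groups}
Suppose that $G$ is not a torus. Let $\phi$, $h$ and $C$ be as in Theorem
\ref{main}, and let $X$ be any polarized smooth connected projective
variety over $k$ that surjects onto $C$, for example $C\times\PP^m$.
Then there is a principal $G$-bundle on $X\times\A^N$ whose fiber at
$z\in\A^N(K)$ is strongly semistable if and only if $n(z)=\infty$.
\end{theorem}

The next statement shows that orbit avoidance is the general shape of
these loci.

\begin{proposition}\label{converse}
Let $C$ be a smooth connected projective curve over $k$, let $S$ be of
finite type over $k$, and let $E$ be a vector bundle on $C\times S$.
Zariski locally on $S$, there exist morphisms $\iota:S\to\A^N$ and
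$\phi:\A^N\to\A^N$ such that, for $s\in S(K)$, the bundle $E_s$ is strongly
semistable if and only if $\phi^n(\iota(s))\ne0$ for all $n\ge0$.
\end{proposition}

The forbidden set is a point in Proposition \ref{converse} and a
hypersurface in Theorem \ref{main}. We do not prove that all forbidden sets
of higher codimension can be realized.

Monomial maps $\phi$ already give the following two consequences.

\begin{corollary}\label{no stratification}
For every $p$, every $G$ which is not a torus, and every $m\ge1$, there are
a polarized smooth projective $m$-fold $X$ over $k$ and a principal
$G$-bundle on $X\times\A^1$ whose generic fiber is strongly semistable,
while no closed fiber is strongly semistable. In particular, the strongly
semistable locus is not constructible.

For $G=SL_2$ and $m=1$, the family can be chosen so that the strong type
takes infinitely many values on each non-empty open set, and so that the
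number of Frobenius pullbacks needed to destabilize the fiber at
$z\in k^\times$ grows linearly with the multiplicative order of $z$.
\end{corollary}

{\bf Skolem's problem} asks for an algorithm which decides whether a given
linear recurrence sequence of integers has a zero term (see [O-W]). To our
knowledge no such algorithm is known.

\begin{corollary}\label{Skolem}
Fix any prime $p$. There is an algorithm which, from a linear recurrence
sequence of integers, constructs a curve $C$ over a finite field $\FF_q$ of
characteristic $p$ and a rank two bundle on $C_{\FF_q(T)}$, such that the
bundle is strongly semistable if and only if the sequence has no zero
term. Hence an algorithm for deciding strong semistability of such bundles
would solve Skolem's problem.
\end{corollary}

We turn to earlier work. The closest results known to us are Monsky's
computations of Hilbert-Kunz multiplicities for special pencils of plane
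quartics, in characteristic $2$ in [Mo 1] and in characteristic $3$ in
[Mo 2]. By the work of Brenner [Br] and Trivedi [Tr], these give rank two
bundles on a varying curve which are strongly semistable for
transcendental values of the parameter and not for algebraic ones. Brenner
and Monsky [Br-Mo] used the first pencil to show that tight closure does not
commute with localization. Laszlo [Las] found, in characteristic $2$, a
non-constant family of bundles on one curve which is fixed by the square of
Frobenius pullback. Each of these concerns a particular prime and a
particular dynamical system. In Theorem \ref{main} both are arbitrary.

Our bundles are pullbacks of parabolic bundles on $\PP^1$ to a ramified
cover, in the manner of Mehta and Seshadri [M-S]. Frobenius pullback
multiplies the parabolic weights, and their integer parts are then absorbed
by elementary transformations. Thus the digits of the weights determine a
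sequence of operations on the parabolic lines. This role of the digits is
already present in the theory of $p$-fractals of Monsky and Teixeira
[Mo-Te]. The new point is that the marked points and the digits can be
chosen so that these operations evaluate any prescribed polynomials, test
one of them for vanishing, and then start again. The idea of encoding
arithmetic in a configuration goes back to von Staudt, and it underlies the
universality theorems of Mn\"ev and Vakil (see [Va]).

\rem A rank two bundle $V$ of degree zero on a curve is strongly semistable
if and only if $\OO(1)$ is nef on $\PP(V)$ (see [Mi], section 5). So
Theorem \ref{main}.(1) and Corollary \ref{Skolem} are also statements about
nefness of divisors on ruled surfaces.

\rem We do not claim that strong semistability is undecidable. Also, our
curves depend on $p$, so the results do not answer the question of Miyaoka
[Mi] on the reductions of one bundle modulo varying primes. The dependence
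of the curve on $\phi$ and $h$ can be removed by raising the rank, at least
for $p\ge5$ (Remark \ref{hyperelliptic}).

\medskip

Section 2 recalls some facts on rank two bundles. Section 3 attaches
bundles to weighted configurations of lines. Section 4 constructs the basic
operations on configurations, and section 5 combines them to evaluate
polynomials. The results stated above are proved in section 6.

\section{Instability of rank two bundles}

Let $C$ be a smooth connected projective curve over $K$. For a rank two
bundle $V$ on $C$, let $d(V)$ be the maximum of $0$ and the integers
$2\deg L-\deg V$, where $L$ runs over the line subbundles of $V$. Then $V$
is semistable if and only if $d(V)=0$. If $V$ is unstable, exactly one line
subbundle has $2\deg L>\deg V$. The number $d(V)$ does not change when $V$
is twisted by a line bundle.

\stm\label{colength}
If $V'\subset V$ is a subsheaf of finite colength $l$, then
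$|d(V)-d(V')|\le l$. This is seen by intersecting line subbundles of $V$
with $V'$, and by saturating line subbundles of $V'$ in $V$.

\stm\label{strong instability}
If $V$ is unstable, then the pullback of its destabilizing subbundle
destabilizes $\Fr^*V$, so $d(\Fr^*V)=p\,d(V)$. Hence the limit
$$d_\infty(V)=\lim_{j\to\infty}p^{-j}d(\Fr^{j*}V)$$
exists. It is zero if and only if $V$ is strongly semistable, and it equals
$p^{-j}d(\Fr^{j*}V)$ whenever $\Fr^{j*}V$ is unstable.

Suppose that $C$ is defined over $\FF_q$, and let $F:C\to C$ be the
$K$-linear Frobenius of degree $q$. It differs from the absolute $q$-power
Frobenius by an automorphism of the scheme $C$ which is induced by an
automorphism of $K$, and which therefore preserves degrees. So in the
preceding paragraph we may use $(F,q)$ in place of $(\Fr,p)$.

\stm\label{standard facts}
We use two standard facts. First, a vector bundle on a smooth projective
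curve is strongly semistable if and only if its pullback under a given
finite surjective morphism of such curves is so. Indeed, such a morphism is
composed of a separable morphism and Frobenius morphisms.

Second, let $\rho:G\to G'$ be a homomorphism of connected reductive groups
which maps the connected center of $G$ into that of $G'$. Then $\rho_*$
takes strongly semistable $G$-bundles on a polarized smooth projective
variety to strongly semistable $G'$-bundles ([R-R], Theorem 3.23).

\section{Bundles attached to weighted configurations}

Let $R$ be a $k$-algebra. Let $t$ be the coordinate on $\PP^1$. For
$a\in\PP^1(k)$ we put $t_a=t-a$ if $a\ne\infty$, and $t_\infty=1/t$.
Let $*$ be an extra symbol, called the {\bf blank}. Pairs are regarded as
column vectors, and we write
$$v_\xi=(\xi,1),\qquad v_*=(1,0).$$

\subsection{Local lattices}

Let $C\to\PP^1$ be a finite morphism from a smooth curve. Consider a point
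of $C$ over $a$, with ramification index $M$ and uniformizer $u$. Put
$A=R[[u]]$. For $\beta\in\frac1M\Z$, we write $t_a^\beta A$ for
$u^{M\beta}A$. For $\xi\in A[1/u]$ we define a lattice in $A[1/u]^2$ by
$$D(\xi,\beta)=A\,v_\xi+t_a^\beta A\,v_*,$$
and for $\beta\ge0$ we put $D(*,\beta)=D(0,-\beta)$.

\begin{lemma}\label{rules}
(i) $D(\xi,\beta)$ depends only on $\xi$ modulo $t_a^\beta A$. In
particular, $D(*,\beta)=D(\xi,-\beta)$ for all $\xi\in A$ and $\beta\ge0$.

(ii) If $f\in k(t)^\times$ and $P\in k(t)\otimes_kR$, then for
$\xi\in A[1/u]$ we have
$$\begin{pmatrix}f&P\\0&1\end{pmatrix}D(\xi,\beta)
=D(f\xi+P,\ \beta+\ord_af).$$

(iii) Let $\gamma\in GL_2(A)$ and $\beta\ge0$. If $\xi,\xi'\in A$ and
$\gamma v_\xi$ is a unit multiple of $v_{\xi'}$, then
$\gamma D(\xi,\beta)=D(\xi',\beta)$. If $\gamma\equiv1$ modulo
$t_a^\beta A$, then $\gamma$ preserves $D(\xi,\beta)$ for every
$\xi\in A\cup\{*\}$.
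\end{lemma}

{\it Proof.} Statements (i) and (ii) are read off from the two generators.
Statement (iii) follows from the equalities
$$D(\xi,\beta)=Av_\xi+t_a^\beta A^2,\qquad
u^{M\beta}D(*,\beta)=Av_*+t_a^\beta A^2,$$
which hold for $\xi\in A$ and $\beta\ge0$. \hfill$\square$

\subsection{Configurations and moves}

Let $\Sigma\subset\PP^1(k)$ be a non-empty finite set. A
{\bf configuration} on $\Sigma$ over $R$ is a map $x:\Sigma\to R\cup\{*\}$.

Let $\pi:C\to\PP^1$ be a morphism of degree $M$ from a smooth connected
projective curve, with a single point $c_a$ over each $a\in\Sigma$. We
allow $\pi$ to be inseparable. Given a configuration $x$ and weights
$\beta_a\in\frac1M\Z_{\ge0}$, let
$$\E(x,\beta)$$
be the sheaf on $C\times\spec R$ of those sections of $\OO^2$, with poles
allowed along the divisors $c_a\times\spec R$, whose expansion along each
of these divisors lies in $D(x_a,\beta_a)$.

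Near $c_a\times\spec R$ it has the basis $v_{x_a},\,u^{M\beta_a}v_*$ if
$x_a\in R$, and the basis $v_0,\,u^{-M\beta_a}v_*$ if $x_a=*$. So it is a
rank two vector bundle, and its formation commutes with base change in $R$.
Its determinant is the pullback of $\OO_C(\sum\pm M\beta_ac_a)$, with the
plus sign exactly at the blanks.

We write $V\sim V'$ if $V$ is isomorphic to the twist of $V'$ by the
pullback of a line bundle on $C$.

\begin{lemma}\label{properties}
(i) If $C$ and $\pi$ are defined over $\FF_q$, and
$\Sigma\subset\PP^1(\FF_q)$, then
$(F\times{\rm id})^*\E(x,\beta)\cong\E(x,q\beta)$.

(ii) If $R=K$, then $d(\E(x,\beta))\le M\sum_a\beta_a$.

(iii) If $R=K$, and if the number
$\Delta=\sum_{x_a=0}\beta_a-\sum_{x_a\ne0}\beta_a$ is positive, then
$d(\E(x,\beta))=M\Delta$. Here the blanks belong to the second sum.
\end{lemma}

{\it Proof.} We have $F^*c_a=q\,c_a$, and $F\times{\rm id}$ acts trivially
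on $R$. Pulling back the local bases gives (i).

The bundle $\E(x,\beta)$ is obtained from $\OO^2$ by one modification of
length $M\beta_a$ at each $c_a$. So (ii) follows from \ref{colength}.

For (iii), let $L$ be the line subbundle generically spanned by $v_0$. The
contribution of $c_a$ to the pair $(\deg L,\deg\E(x,\beta))$ is
$(0,-M\beta_a)$ if $x_a=0$, is $(-M\beta_a,-M\beta_a)$ if
$x_a\in K^\times$, and is $(0,M\beta_a)$ if $x_a=*$. Hence
$2\deg L-\deg\E(x,\beta)=M\Delta>0$, so $L$ is the destabilizing subbundle.
\hfill$\square$

\defin\label{move}
Let $x$ and $x'$ be configurations on $\Sigma$ over $R$. A {\bf move} from
$x$ to $x'$ consists of a matrix
$\gamma\in GL_2(\OO(\PP^1-\Sigma)\otimes_kR)$, integers $e_a\ge0$, and signs
$\eps_a=\pm1$ with $\eps_a=1$ whenever $e_a=0$, subject to the following
condition. For each $a\in\Sigma$ there is an integer $n_a$ such that
$$\gamma\,D(x_a,\ e_a+\eps_a\delta)=t_a^{n_a}D(x'_a,\delta)$$
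at every point over $a$ of every finite cover of $\PP^1$, and for every
$\delta\in[0,1]$ for which these lattices are defined.

\stm\label{effect of a move}
The point of the definition is that one matrix works for all $\delta$.
Given a move, for any $C$ as above and any weights
$\delta_a\in[0,1]\cap\frac1M\Z$, the matrix $\gamma$ gives
$$\E(x,\ e+\eps\delta)\sim\E(x',\delta).$$
We can therefore choose the moves first, and the weights and the curve
afterwards.

\section{Construction of moves}

In this section $\delta$ always lies in $[0,1]$, and $\eps_a=1$ unless
stated otherwise.

\begin{lemma}\label{twist}
Let $\Sigma\subset\PP^1(\FF_{q_0})$ contain $0$ and a point
$b\ne0,\infty$. Let $m\ge1$ be a power of $p$, let $e$ be a positive
multiple of $m(q_0-1)$, and let $y\in R^\times$. Define $\gamma$ by
$$\gamma v_y=v_y,\qquad\gamma v_0=w\,v_0,\qquad\mbox{where }
w=\Bigl(\frac{t}{t-b}\Bigr)^{e}.$$
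Then $\gamma$ is regular and invertible outside $\{0,b\}$, and

(i) $\gamma D(y,e+\delta)=D(y,\delta)$ over $b$;

(ii) $\gamma D(0,e+\delta)=t^eD(0,\delta)$ over $0$;

(iii) $\gamma\equiv1$ modulo $t_a^m$ at every other $a\in\Sigma$.
\end{lemma}

{\it Proof.} The vectors $v_y$ and $v_0$ form a basis of $R^2$. For
$\beta\ge0$ we have $D(y,\beta)=Av_y+t_a^\beta Av_0$ and
$D(0,\beta)=Av_0+t_a^\beta Av_y$. As $\ord_bw=-e$ and $\ord_0w=e$, this
gives (i) and (ii). At any other $a\in\Sigma$, the function $t/(t-b)$ takes
a value in $\FF_{q_0}^\times$. So $w$ is the $m$-th power of a function with
value $1$ at $a$, which gives (iii). \hfill$\square$

\stm\label{test}
{\bf The test move.} Let $x$ be a configuration with $x_0=0$ and
$x_b=y\in R$, where $b\ne0,\infty$. Apply Lemma \ref{twist} over $R[1/y]$,
with $m=1$. By Lemma \ref{rules}.(iii), we get a move from $x$ to itself
over $R[1/y]$, with $e_0=e_b=e$, with all other $e_a$ zero, and with all
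signs positive. The integer $e$ can be taken as large as we wish.

\defin
Let $\Sigma_0\subset\PP^1(k)$ be a finite set containing $0$, $1$ and
$\infty$. We call its points {\bf registers}, and we call a configuration
on $\Sigma_0$ a {\bf state}. A state extends by blanks to a configuration on
any finite $\Sigma\supset\Sigma_0$. A passage from a state $x$ to a state
$x'$ is a {\bf step} if there is a finite set $\Sigma_1\supset\Sigma_0$ such
that, for every finite $\Sigma\supset\Sigma_1$, there is a move from $x$ to
$x'$ on $\Sigma$.

\begin{proposition}\label{linear steps}
{\bf (Linear steps.) } Let $x$ be a state, and let $i\ne j$ be registers
with $x_j\in R$. Each of the following changes of a single entry is a step.

(i) Erasing: replace $x_j$ by $*$.

(ii) Copying: if $x_i=*$, replace it by $x_j$.

(iii) Scaling: if $x_i\in R$ and $\lambda\in k^\times$, replace $x_i$ by
$x_j+\lambda(x_i-x_j)$.
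\end{proposition}

{\it Proof.} By interpolation on the affine line $\PP^1-\{j\}$, choose a
non-constant regular function $f$ on it which equals $1$ at all registers
other than $i$ and $j$, and whose value at $i$ is $1$, $0$ or $\lambda$ in
cases (i), (ii) or (iii) respectively. Let $\Sigma$ contain $\Sigma_0$ and
the zeros of $f$. Put $e_a=|\ord_af|$ and
$$\gamma=\begin{pmatrix}f&(1-f)x_j\\0&1\end{pmatrix}.$$
By Lemma \ref{rules}.(ii), over every $a$ we have
$$\gamma D(x_j,\beta)=D(x_j,\ \beta+\ord_af).\eqno(\dagger)$$

Over $j$ we have $\ord_jf=-e_j\le-1$. By $(\dagger)$, $\gamma$ takes
$D(x_j,e_j+\delta)$ to $D(x_j,\delta)$, and takes $D(x_j,e_j-\delta)$ to
$D(x_j,-\delta)=D(*,\delta)$. So we take $\eps_j=-1$ in case (i), and
$\eps_j=1$ in the other cases.

Over $a\in\Sigma-\Sigma_0$ we have $\ord_af=e_a$. By $(\dagger)$, $\gamma$
takes $D(*,e_a+\delta)=D(x_j,-e_a-\delta)$ to $D(*,\delta)$.

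At a register where $f=1$, we have $e_a=0$ and $\gamma\equiv1$ modulo $t_a$.
So $\gamma$ preserves $D(x_a,\delta)$.

It remains to treat the register $i$ in cases (ii) and (iii). In case (ii)
we have $e_i\ge1$, and we take $\eps_i=-1$. Then $\gamma$ takes
$D(*,e_i-\delta)=D(x_j,-e_i+\delta)$ to $D(x_j,\delta)$. In case (iii) we
have $e_i=0$, and as $\delta\le1$,
$$\gamma D(x_i,\delta)=D(x_j+f\cdot(x_i-x_j),\ \delta)
=D(x_j+\lambda(x_i-x_j),\ \delta).$$
This verifies Definition \ref{move} at all points. \hfill$\square$

\medskip

The next step supplies the non-linearity. The matrix of Lemma \ref{twist}
turns a constant line into a power series, and a triangular matrix then
extracts one coefficient of that series.

\begin{proposition}\label{power step}
{\bf (Power step.) } Let $x$ be a state with $x_0=0$, $x_1=1$ and
$x_\infty=y\in R$, and let $n\ge1$. Then replacing $x_\infty$ by
$y+y(1-y)^n$ is a step.
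\end{proposition}

{\it Proof.} Choose a power $m>|\Sigma_0|$ of $p$, and a monic squarefree
polynomial $B\in k[t]$ of degree $m$ which vanishes on
$\Sigma_0-\{\infty\}$. Put $\xi_i=y(1-y)^i$, and
$$f=1+t^{(n-1)m}B,\qquad
P=(1-f)\,y-B\sum_{0<i<n}\xi_i\,t^{(n-1-i)m}.$$
These are polynomials in $t$, with $f=1$ and $P=0$ on
$\Sigma_0-\{\infty\}$. In particular $f(0)\ne0$. As $p$ divides $m$, we have
$f'=t^{(n-1)m}B'$, where $B'$ is non-zero of degree at most $m-2$. Hence
{\it every zero of $f$ has multiplicity at most $m-1$}.

Let $\Sigma$ be any finite set containing $\Sigma_0$ and the zeros of $f$.
Choose $q_0>n$ with $\Sigma\subset\PP^1(\FF_{q_0})$, and put $e=m(q_0-1)$.
Let $\gamma_1$ be the matrix of Lemma \ref{twist} for the point $b=1$ and
the unit $1\in R$. Thus $\gamma_1v_1=v_1$ and $\gamma_1v_0=wv_0$, where
$w=(t/(t-1))^e$. Put
$$\gamma_2=\begin{pmatrix}f&P\\0&1\end{pmatrix},\qquad
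\gamma=\gamma_2\gamma_1.$$
The matrix $\gamma$ is regular and invertible outside $\Sigma$. We check
Definition \ref{move} at each point of $\Sigma$.

{\it Registers $a\ne\infty$.} Take $e_a=e$ if $a\in\{0,1\}$, and $e_a=0$
otherwise. By Lemma \ref{twist}, $\gamma_1$ takes $D(x_a,e_a+\delta)$ to
$D(x_a,\delta)$, up to the factor $t^e$ when $a=0$. The latter lattice is
preserved by $\gamma_2$, as $\gamma_2\equiv1$ modulo $t_a$.

{\it Points $a\in\Sigma-\Sigma_0$.} Take $e_a=\ord_af$. Then
$e_a+\delta\le m$, and $\gamma_1\equiv1$ modulo $t_a^m$. So $\gamma_1$
preserves $D(*,e_a+\delta)=D(0,-e_a-\delta)$. The matrix $\gamma_2$ takes
this lattice to $D(P,-\delta)=D(*,\delta)$.

{\it The register $\infty$.} Take $e_\infty=nm=-\ord_\infty f$, and put
$s=t^{-m}$. As $m$ and $q_0$ are powers of $p$,
$$w=(1-s)^{1-q_0}=\frac{1-s}{1-s^{q_0}}\equiv1-s\pmod{s^{n+1}}.$$
From $v_y=yv_1+(1-y)v_0$ we get $\gamma_1v_y=(y,\ y+w(1-y))$. This is a unit
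multiple of $v_\xi$, where
$$\xi=\frac{y}{y+w(1-y)}\equiv\frac{y}{1-s(1-y)}
\equiv\sum_{i=0}^n\xi_is^i\pmod{s^{n+1}}.$$
By Lemma \ref{rules},
$$\gamma D(y,\ nm+\delta)=\gamma_2D(\xi,\ nm+\delta)=D(f\xi+P,\ \delta).$$
Now
$$f\xi+P=\xi+t^{(n-1)m}B\cdot\Bigl(\xi-y-\sum_{0<i<n}\xi_is^i\Bigr).$$
The bracket is congruent to $\xi_ns^n$ modulo $s^{n+1}$, and $t^{(n-1)m}B$
is monic of degree $nm$. Hence $f\xi+P\equiv y+\xi_n$ modulo $t_\infty$.
As $\delta\le1$, the resulting lattice is $D(y+\xi_n,\delta)$, as required.
\hfill$\square$

\section{Evaluation of polynomials}

Now let $R=k[z_1,\ldots,z_N]$. Let $R_0\subset R$ be the smallest
$k$-linear subspace which contains $1,z_1,\ldots,z_N$ and is stable under
all the maps $y\mapsto y^n$ with $n\ge1$.

\begin{lemma}\label{all polynomials}
If $p$ is odd, then $R_0=R$. If $p=2$, then for every $y\in R$ we have
$y^{2^l}\in R_0$ for all sufficiently large $l$.
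\end{lemma}

{\it Proof.} For odd $p$, use $2yy'=(y+y')^2-y^2-y'^2$.

Let $p=2$ and $y,y'\in R_0$. Then $(y+\lambda y')^3\in R_0$ for all
$\lambda\in k$. As $k$ is infinite, the coefficient $y^2y'$ of $\lambda$
lies in $R_0$. Replacing $y'$ by $y'^2$ gives $(yy')^2\in R_0$. It follows
that the elements of $R$ with the stated property form a $k$-subalgebra.
This subalgebra contains all the $z_i$. \hfill$\square$

\medskip

Fix $N$ registers other than $0,1,\infty$, and call them the {\bf data
registers}. For $y=(y_1,\ldots,y_N)\in R^N$, let $[y]$ be the state in which
the registers $0$ and $1$ hold $0$ and $1$, the data registers hold
$y_1,\ldots,y_N$, and all other registers are blank. We write $[z]$ for
$[z_1,\ldots,z_N]$.

\begin{proposition}\label{program}
Let $\eta,\psi_1,\ldots,\psi_N\in R_0$. If $\Sigma_0$ is large enough, there
is a finite sequence of steps from $[z]$ to $[\psi_1,\ldots,\psi_N]$ which
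passes through a state with $x_0=0$ and $x_b=\eta$, for some register
$b\ne0,\infty$.
\end{proposition}

{\it Proof.} We never alter the registers $0$ and $1$. Suppose that $y$ and
$y'$ are held in registers, and that the register $\infty$ is blank. We show
how to put new elements in unused registers, leaving the occupied ones as
they are.

To obtain $\lambda y$ with $\lambda\in k^\times$, copy $y$ and scale the copy
using $j=0$. To obtain $y+y'$, choose $\lambda\in k-\{0,1\}$, put
$\lambda^{-1}y$ and $(1-\lambda)^{-1}y'$ in new registers $i$ and $j$, and
scale the register $i$ by $\lambda$ using $j$. Thus we can form all linear
combinations.

To obtain $y+y(1-y)^n$, copy $y$ to the register $\infty$, apply the power
step, copy the result to a new register, and erase the register $\infty$.
The polynomials $Y$ and $Y+Y(1-Y)^n$, for $n\ge1$, span $Yk[Y]$. Hence we can
obtain every power of $y$.

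By the definition of $R_0$, finitely many such operations, starting from
$[z]$, put $\eta,\psi_1,\ldots,\psi_N$ in new registers. Finally, erase the
data registers, copy the $\psi_i$ into them, and erase all the registers that
were used along the way. \hfill$\square$

\section{Proofs of the main results}

{\bf Proof of Theorem \ref{main}.}
Let $R=k[z_1,\ldots,z_N]$. If $p$ is odd, put $r=1$. If $p=2$, use Lemma
\ref{all polynomials} to choose a power $r$ of $2$ such that $\phi$ and $h$
are defined over $\FF_r$, and such that $h^r$ and all the $\phi_i^r$ lie in
$R_0$. In both cases put
$$\eta=h^r,\qquad\psi=(\phi_1^r,\ldots,\phi_N^r).$$
The coordinatewise $r$-th power map commutes with $\phi$, and
$\eta(\psi^n(z))=h(\phi^n(z))^{r^{n+1}}$. So $(\psi,\eta)$ has the same
hitting times as $(\phi,h)$.

\medskip

{\it The moves.} Take the sequence of steps given by Proposition
\ref{program}, and a finite set $\Sigma$ on which all of them are realized
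by moves. At a state with $x_0=0$ and $x_b=\eta$, insert the test move
\ref{test}, with $e>|\Sigma|$. We get configurations
$$[z]=x^0,\ x^1,\ \ldots,\ x^\nu=[\psi]$$
on $\Sigma$, and moves from $x^i$ to $x^{i+1}$ with integers $e^i_a$ and signs
$\eps^i_a$. Let $i_0$ be the index of the test move. That move is defined
over $R[1/h]$, and all the others are defined over $R$.

\medskip

{\it The weights.} Choose a power $q$ of $p$ which exceeds all the $e^i_a$,
and such that $\Sigma$ is a proper subset of $\PP^1(\FF_q)$. Put $Q=q^\nu$.
The affine maps
$$T_i(\delta)=\Bigl(\frac{e^i_a+\eps^i_a\delta_a}{q}\Bigr)_{a\in\Sigma}$$
send the cube $[0,1]^\Sigma$ into itself, because $\eps^i_a=1$ when
$e^i_a=0$. The composite $T_0\circ\cdots\circ T_{\nu-1}$ acts on each
coordinate by an affine map with rational coefficients and slope $\pm1/Q$.
So it has a rational fixed point $\alpha^\nu$ in the cube. Define
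$\alpha^i=T_i(\alpha^{i+1})$ for $i=\nu-1,\ldots,0$. Then
$$\alpha^0=\alpha^\nu,\qquad q\,\alpha^i=e^i+\eps^i\alpha^{i+1}.$$

\medskip

{\it The curve and the bundle.} Choose $M\ge1$ such that all the
$M\alpha^i_a$ are even integers. Choose $\theta\in\FF_q(t)$ with a simple zero
at each point of $\Sigma$. The polynomial $u^M-\theta$ is Eisenstein at each
of these points. So it defines a smooth connected projective curve $C$ of
degree $M$ over $\PP^1$, which is defined over $\FF_q$ and has a single point
over each $a\in\Sigma$.

Put $\E^i=\E(x^i,\alpha^i)$. The determinant of $\E^0$ is the pullback of the
square of a line bundle on $C$. Let $E$ be the corresponding twist of $\E^0$
with trivial determinant. By Lemma \ref{properties}.(i) and
\ref{effect of a move},
$$(F\times{\rm id})^*\E^i\cong\E(x^i,\ e^i+\eps^i\alpha^{i+1})\sim\E^{i+1}.
\eqno(\ddagger)$$
This holds over $\A^N$ if $i\ne i_0$, and over $\{h\ne0\}$ if $i=i_0$.
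As $x^\nu=[\psi]$ and $\alpha^\nu=\alpha^0$, we have
$\E^\nu=({\rm id}\times\psi)^*\E^0$. Composing the relations $(\ddagger)$
proves (3). In particular,
$$F^{\nu*}E_z\sim E_{\psi(z)}\quad\mbox{whenever }h(z)\ne0.$$

\medskip

{\it The case $n(z)=\infty$.} Here $F^{n\nu*}E_z\sim E_{\psi^n(z)}$ for all
$n$. By Lemma \ref{properties}.(ii), $d(F^{n\nu*}E_z)\le M|\Sigma|$ for all
$n$. Dividing by $Q^n$ gives $d_\infty(E_z)=0$. Hence $E_z$ is strongly
semistable.

\medskip

{\it The case $n=n(z)<\infty$.} Put $z'=\psi^n(z)$, so that $\eta(z')=0$. We
have $F^{n\nu*}E_z\sim E_{z'}$. Applying $(\ddagger)$ for $i<i_0$, and then
Lemma \ref{properties}.(i) once more, we get
$$F^{(n\nu+i_0+1)*}E_z\sim\E(x^{i_0}(z'),\beta),\qquad\mbox{where }
\beta=e^{i_0}+\alpha^{i_0+1}.$$
In the configuration $x^{i_0}(z')$, both the points $0$ and $b$ hold the value
$0$. Their weights lie in $[e,e+1]$, and all the other weights lie in $[0,1]$.
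So the number $\Delta$ of Lemma \ref{properties}.(iii) satisfies
$|\Delta-2e|\le|\Sigma|<e$. Therefore this bundle is unstable, and by
\ref{strong instability},
$$d_\infty(E_z)=\frac{M\Delta}{q^{i_0+1}Q^n},\qquad e<\Delta<3e.$$
This proves (1), and it proves the inequalities in (2) with
$c=Me/q^{i_0+1}$.

Let $j$ be least such that $\Fr^{j*}E_z$ is unstable. We have just seen that
$p^j\le Q^{n+1}$. On the other hand $p^jd_\infty(E_z)$ is a positive integer,
so $p^j>Q^n/3c$. This gives the last assertion of (2). \hfill$\square$

\bigskip

{\bf Proof of Theorem \ref{all groups}.}
Let $g:X\to C$ be the surjection. Choose a root of $G$, and let
$\rho:SL_2\to G$ be the associated homomorphism. We claim that
$\rho_*(g\times{\rm id})^*E$ has the required property.

Suppose that $n(z)=\infty$. By Theorem \ref{main} and \ref{standard facts},
the pullback of $E_z$ to any smooth projective curve is strongly semistable.
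A destabilizing subsheaf of $\Fr^{j*}g^*E_z$ would destabilize its restriction
to a general complete intersection curve in $X_K$. Hence $g^*E_z$ is strongly
semistable. By \ref{standard facts}, so is $\rho_*g^*E_z$.

Suppose that $n(z)<\infty$. Then some $\Fr^{j*}E_z$ has a line subbundle $L$
of positive degree. The chosen root space in the Lie algebra of $G$ is stable
under the upper triangular subgroup of $SL_2$, which acts on it with weight
$2$. So the adjoint bundle of $\Fr^{j*}\rho_*g^*E_z$, which has degree zero,
contains $g^*L^{2}$, which has positive degree. Thus the adjoint bundle of
$\rho_*g^*E_z$ is not strongly semistable. By \ref{standard facts}, neither is
$\rho_*g^*E_z$. \hfill$\square$

\bigskip

{\bf Proof of Corollary \ref{no stratification}.}
Take $\phi(z_1,z_2)=(z_1,z_1z_2)$ and $h=z_2-z_1$. Restrict the families of
Theorems \ref{main} and \ref{all groups} along $z\mapsto(z,z^2)$. The hitting
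time is then the least $n\ge0$ with $z^{n+2}=z$. It is finite if and only if
$z\in k$. For $z\in k^\times$ it is one less than the multiplicative order of
$z$. These orders are unbounded on every non-empty open subset of $\A^1$. So
the remaining assertions follow from Theorem \ref{main}.(2). \hfill$\square$

\bigskip

{\bf Proof of Corollary \ref{Skolem}.}
Let the sequence satisfy $u_{n+l}=\sum_{i=0}^{l-1}c_iu_{n+i}$ with
$c_i\in\Z$. Write $c_i=c_i^+-c_i^-$ with $c_i^\pm\ge0$. On $\A^{2l}$, with
coordinates $y_0,\ldots,y_{l-1},y'_0,\ldots,y'_{l-1}$, take $h=y_0-1$ and
$$\phi(y,y')=\Bigl(y_1,\ldots,y_{l-1},\ \prod_iy_i^{c_i^+}(y'_i)^{c_i^-},\ \
y'_1,\ldots,y'_{l-1},\ \prod_i(y'_i)^{c_i^+}y_i^{c_i^-}\Bigr).$$
Let $z$ be the $\FF_p(T)$-point given by $y_i=T^{u_i}$ and $y'_i=T^{-u_i}$.
Then $h(\phi^n(z))=T^{u_n}-1$, which vanishes if and only if $u_n=0$. So $E_z$
has the required property.

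The steps, the weights and the curve were obtained by finitely many explicit
operations over finite fields and over the rational numbers. The bundle $E_z$
is defined over $\FF_q(T)$ by explicit local bases. Hence the construction is
algorithmic. \hfill$\square$

\bigskip

{\bf Proof of Proposition \ref{converse}.}
A bundle $V$ is strongly semistable if and only if ${\rm End}(V)\oplus\OO$ is
so. One implication is \ref{standard facts}. For the other, a destabilizing
subbundle $V'$ of a bundle $V''$ gives the subbundle ${\rm Hom}(V''/V',V')$ of
positive degree in ${\rm End}(V'')$. So we may assume that $E$ is an
$SL_r$-bundle with $r\ge2$. Passing to a finite cover, we may also assume that
$C$ has genus at least $3$. Let $C$ be defined over $\FF_q$.

Let ${\cal B}$ be the smooth stack of $SL_r$-bundles on $C$, and let $\Theta$
be the inverse of the determinant of cohomology on ${\cal B}$. We use the
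following known facts (see [Fa], [Se]). The unstable locus in ${\cal B}$ has
codimension at least $2$. On the semistable locus, a positive power $\Lambda$
of $\Theta$ descends to an ample line bundle on the projective moduli space
${\cal M}$. A bundle $V$ is semistable if and only if $H^*(C,V\otimes W)=0$
for some non-zero bundle $W$. For each such $W$, this vanishing defines the
non-vanishing locus of a section $\theta_W$ of $\Theta^{{\rm rk}\,W}$.

It follows that ${\cal R}=\bigoplus_{m\ge0}H^0({\cal B},\Lambda^m)$ is a
finitely generated graded $k$-algebra with ${\rm Proj}\,{\cal R}={\cal M}$.
Its irrelevant ideal ${\cal R}_+$ is the radical of an ideal generated by
powers of the $\theta_W$. So a bundle is unstable if and only if all elements
of ${\cal R}_+$ vanish at it.

Pullback by $F$ is an endomorphism of ${\cal B}$. It pulls $\Theta$ back to
$\Theta^q$. Indeed, $R\Gamma(F^*V)=R\Gamma(V\otimes F_*\OO_C)$, the bundle
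$F_*\OO_C$ is filtered by $q$ line bundles, and twisting $V$ by a line bundle
on $C$ does not change $\Theta$, as $\det V$ is trivial. We thus get an
endomorphism of the algebra ${\cal R}$ which multiplies degrees by $q$.

Embed $\spec{\cal R}$ in $\A^N$ by homogeneous generators of positive degree,
and extend the endomorphism to a morphism $\phi:\A^N\to\A^N$. A local
trivialization of the pullback of $\Lambda$ to $S$ defines
$\iota:S\to\spec{\cal R}$. Then $\phi^n(\iota(s))=0$ if and only if
${\cal R}_+$ vanishes at $F^{n*}E_s$, that is, if and only if $F^{n*}E_s$ is
unstable. \hfill$\square$

\rem\label{hyperelliptic}
Let $p\ge5$, and let $Y$ be any hyperelliptic curve of genus at least $2$ over
$k$. Then for every $\phi$ and $h$, Theorem \ref{main}.(1) holds for a family
of vector bundles, of some rank, on $Y$ itself. Indeed, Bogomolov and
Tschinkel [Bo-Ts] proved that every curve over $k$ is dominated by a finite
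\'etale cover of $Y$. So there are a Galois \'etale cover $\pi:Y'\to Y$ and a
finite surjection $g:Y'\to C$. The pullback to $Y'$ of $\pi_*g^*E_z$ is the
direct sum of the Galois conjugates of $g^*E_z$, all of which have degree
zero. By \ref{standard facts}, $\pi_*g^*E_z$ is strongly semistable if and
only if $E_z$ is.

\bigskip

\parskip=2pt

{\large\bf References}

\bigskip

[Bo-Ts] Bogomolov, F. and Tschinkel, Y. : Unramified correspondences.
Contemp. Math. 300 (2002), 17-25.

[Br] Brenner, H. : The rationality of the Hilbert-Kunz multiplicity in graded
dimension two. Math. Ann. 334 (2006), 91-110.

[Br-Mo] Brenner, H. and Monsky, P. : Tight closure does not commute with
localization. Ann. of Math. 171 (2010), 571-588.

[Fa] Faltings, G. : Stable $G$-bundles and projective connections.
J. Algebraic Geom. 2 (1993), 507-568.

[Gu-Ni 1] Gurjar, S. and Nitsure, N. : Schematic Harder-Narasimhan
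stratification for families of principal bundles in higher dimensions.
arXiv:1505.02236.

[Gu-Ni 2] Gurjar, S. and Nitsure, N. : Harder-Narasimhan stacks for principal
bundles in higher dimensions. arXiv:1605.08997.

[La 1] Langer, A. : Semistable sheaves in positive characteristic.
Ann. of Math. 159 (2004), 251-276.

[La 2] Langer, A. : Semistable principal $G$-bundles in positive
characteristic. Duke Math. J. 128 (2005), 511-540.

[Las] Laszlo, Y. : A non-trivial family of bundles fixed by the square of
Frobenius. C. R. Acad. Sci. Paris S\'er. I Math. 333 (2001), 651-656.

[M-S] Mehta, V. B. and Seshadri, C. S. : Moduli of vector bundles on curves
with parabolic structures. Math. Ann. 248 (1980), 205-239.

[Mi] Miyaoka, Y. : The Chern classes and Kodaira dimension of a minimal
variety. Adv. Stud. Pure Math. 10 (1987), 449-476.

[Mo 1] Monsky, P. : Hilbert-Kunz functions in a family: point-$S_4$ quartics.
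J. Algebra 208 (1998), 343-358.

[Mo 2] Monsky, P. : On the Hilbert-Kunz function of $z^D-p_4(x,y)$.
J. Algebra 291 (2005), 350-372.

[Mo-Te] Monsky, P. and Teixeira, P. : $p$-Fractals and power series I.
J. Algebra 280 (2004), 505-536.

[O-W] Ouaknine, J. and Worrell, J. : Decision problems for linear recurrence
sequences. Lecture Notes in Comput. Sci. 7550 (2012), 21-28.

[R-R] Ramanan, S. and Ramanathan, A. : Some remarks on the instability flag.
T\^ohoku Math. J. 36 (1984), 269-291.

[Se] Seshadri, C. S. : Vector bundles on curves. Contemp. Math. 153 (1993),
163-200.

[Tr] Trivedi, V. : Semistability and Hilbert-Kunz multiplicities for curves.
J. Algebra 284 (2005), 627-644.

[Va] Vakil, R. : Murphy's law in algebraic geometry: badly-behaved deformation
spaces. Invent. Math. 164 (2006), 569-590.

\end{document}
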